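\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{A Short Proof of Large Deviations for Permutations Avoiding Monotone Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Madras and Pehlivan found the exponential growth rate of the number of $N$-element permutations $\sigma$ that avoid $12\ldots k$, or $12\ldots\ell\,k(k{-}1)\ldots(\ell{+}1)$, and satisfy $\sigma_I=J$, where $I\sim\gamma N$, $J\sim\delta N$ and $\gamma+\delta<1$. We give a short proof of their theorem. The upper bound is one application of the binomial theorem, and the lower bound comes from cyclically shifting the steps of a lattice path. The proof applies to every pattern of length at least four that begins with $12$, without the additional hypothesis imposed in the original paper.
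\end{abstract}

\section{Introduction and Statement of Results}
\label{sec-intro}

The subject of this paper is the chance that a random pattern-avoiding permutation has a point far from the diagonal. We first recall the setting and what is known.

Let $\cS_N$ denote the set of permutations $\sigma=\sigma_1\ldots\sigma_N$ of $[N]=\{1,\ldots,N\}$. An \emph{occurrence} of a pattern $\tau\in\cS_k$ in $\sigma$ is a subsequence of $k$ entries ordered in the same way as $\tau$. The permutations with no occurrence are said to \emph{avoid} $\tau$, and they form the set $\cS_N(\tau)$. By the work of Arratia \cite{arratia} and of Marcus and Tardos \cite{marcus},
\begin{equation}
\label{eq.L}
L(\tau)\;:=\;\lim_{N\to\infty}|\cS_N(\tau)|^{1/N}\;=\;\sup_{N\geq1}|\cS_N(\tau)|^{1/N}\;<\;\infty .
\end{equation}
In particular $L(\tau)>1$ when $\tau$ has length at least 3, since then $|\cS_2(\tau)|=2$. For $k\geq3$ and $1\leq\ell\leq k-2$, put
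\[
\mu_k\;=\;12\ldots k
\qquad\hbox{and}\qquad
\lambda_{k,\ell}\;=\;12\ldots\ell\,k(k{-}1)\ldots(\ell{+}1).
\]
Regev's asymptotic formula \cite{regev} for $|\cS_N(\mu_k)|$, and the identity $|\cS_N(\lambda_{k,\ell})|=|\cS_N(\mu_k)|$ of Backelin, West and Xin \cite{backelin}, give
\begin{equation}
\label{eq.regev}
L(\mu_k)\;=\;L(\lambda_{k,\ell})\;=\;(k-1)^2 .
\end{equation}

We are interested in the size of
\[
\cF_N(I,J;\tau)\;:=\;\{\sigma\in\cS_N(\tau):\sigma_I=J\}.
\]
Throughout, $\gamma,\delta\in(0,1)$ are fixed, and $I_N,J_N\in[N]$ are integers, with
\begin{equation}
\label{eq.IJ}
\gamma+\delta<1,\qquad I_N/N\to\gamma,\qquad J_N/N\to\delta .
\end{equation}
For $\tau=123$ and $\tau=132$, the growth rate of $|\cF_N(I_N,J_N;\tau)|$ was determined by Atapour and Madras \cite{atapour} and by Miner and Pak \cite{pak}. Madras and Pehlivan then proved the following.

\begin{thm}[{\cite[Theorem 1.2]{MP}}]
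\label{thm.LD}
Let $k\geq4$ and $1\leq\ell\leq k-2$, and assume (\ref{eq.IJ}). For $\tau=\mu_k$ and for $\tau=\lambda_{k,\ell}$,
\[
\lim_{N\to\infty}|\cF_N(I_N,J_N;\tau)|^{1/N}\;=\;G\big(\gamma,1-\delta;(k-2)^2\big),
\]
where
\begin{align}
\label{eq.G}
G(u,v;c)&\;:=\;4c\,g(u,v;c)\,g(v,u;c)\,g(1{-}u,1{-}v;c)\,g(1{-}v,1{-}u;c),\\
\label{eq.g}
g(x,y;c)&\;:=\;\left(\frac{2cx+(y-x)-\sqrt{(y-x)^2+4cxy}}{x(c-1)}\right)^{-x}.
\end{align}
\end{thm}

Dividing the limit by $(k-1)^2$ gives the rate for the probability that a uniformly random member of $\cS_N(\tau)$ satisfies $\sigma_{I_N}=J_N$. Among later developments, Madras and Y{\i}ld{\i}r{\i}m \cite{MY} studied the region where such probabilities are exponentially small for general patterns. Hoffman, Rizzolo and Slivken \cite{HRS} found the scaling limit near the diagonal for monotone patterns. Budzinski, Dubach, F\'eray, Kammoun and Ma\"{\i}da \cite{BDFKM} proved large deviation principles for permutons when the pattern has length 3. We know of no proof of Theorem \ref{thm.LD} besides the original one.

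Our goal is to give a much shorter proof. As in \cite{MP}, we pass through a more general statement. For $\pi\in\cS_t$, write $1\oslash\pi$ for the pattern $1(\pi_1{+}1)\ldots(\pi_t{+}1)$.

\begin{thm}
\label{thm.gen}
Let $\hat\tau$ be a pattern of length at least 3 with $\hat\tau_1=1$, let $\tau=1\oslash\hat\tau$, and assume (\ref{eq.IJ}). Then
\begin{equation}
\label{eq.gen}
\lim_{N\to\infty}|\cF_N(I_N,J_N;\tau)|^{1/N}\;=\;G\big(\gamma,1-\delta;L(\hat\tau)\big).
\end{equation}
\end{thm}

\begin{rem}
\label{rem.hyp}
Theorem 1.8 of \cite{MP} asserts (\ref{eq.gen}) under the hypothesis that, for every $\epsilon>0$,
\begin{equation}
\label{eq.hyp}
\lim_{N\to\infty}\big|\{\sigma\in\cS_N(\hat\tau):\ i+\sigma_i>N-\epsilon N\hbox{ for all }i\}\big|^{1/N}\;=\;L(\hat\tau).
\end{equation}
Its proof also uses $\hat\tau_1=1$, which is taken there to follow from (\ref{eq.hyp}). Theorem \ref{thm.gen} therefore covers every case proved in \cite{MP}, and shows that (\ref{eq.hyp}) need not be assumed. The condition $\hat\tau_1=1$, on the other hand, must be stated: $\hat\tau=213$ satisfies (\ref{eq.hyp}) but not (\ref{eq.gen}). See Remark \ref{rem.sharp}.
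\end{rem}

We keep the framework of \cite{MP}, in which a permutation is split into its left-to-right minima and a $\hat\tau$-avoiding remainder. B\'ona \cite{bona05} had used this splitting to show that $L(\tau)=(1+\sqrt{L(\hat\tau)})^2$. We also borrow his idea of building the remainder from short blocks and keeping the minima one block length away from the diagonal. The two bounds are then obtained as follows.

For the upper bound, \cite{MP} maximizes a product of binomial coefficients, proves that $G$ is monotone by computing second derivatives, and finishes by compactness. Section \ref{sec-upper} replaces these three steps by a single weighted count, in the manner of Chernoff \cite{chernoff}.

For the lower bound, \cite{MP} applies Kolmogorov's inequality to conditioned geometric variables, tracks the coordinates of all points through a merging operation, and verifies (\ref{eq.hyp}) by an induction that starts from the theorem for length 3. Section \ref{sec-lower} uses the classical cyclic shift argument \cite{DM,spitzer} in place of the probability estimate, and analyzes the merge by counting the points northeast of a given point. No induction is needed, and neither is the result for length 3.

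Section \ref{sec-conc} deduces the two theorems. The proof of Theorem \ref{thm.gen} takes only (\ref{eq.L}) and Stirling's formula for granted. Theorem \ref{thm.LD} also uses (\ref{eq.regev}) and, for $\ell=1$, a theorem of \cite{backelin} stated in Section \ref{sec-conc}.

\subsection{Some Formalities and Preliminaries}

We identify $\sigma$ with its set of points $(i,\sigma_i)$, and we set $|\cS_0(\tau)|=1$. Write $(x,y)\prec(x',y')$ when $x<x'$ and $y<y'$. The \emph{left-to-right minima} of $\sigma$ are its minimal points for this order, and $\cM(\sigma)$ is the set of them. A set of points is \emph{decreasing} if it can be listed with first coordinates strictly increasing and second coordinates strictly decreasing. Such a set is determined by the columns and the rows that it occupies. The set $\cM(\sigma)$ is always decreasing.

We shall trap $\cF_N$ between two sets defined by conditions on $\cM(\sigma)$ alone:
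\begin{align*}
\cF^*_N(I,J;\tau)&\;:=\;\{\sigma\in\cS_N(\tau):\ (I,J)\in\cM(\sigma)\},\\
\cE_N(I,J;\tau)&\;:=\;\{\sigma\in\cS_N(\tau):\ \cM(\sigma)\hbox{ meets }[1,I]\times[1,J]\}.
\end{align*}
Every point of $\sigma$ either belongs to $\cM(\sigma)$ or is preceded in the order $\prec$ by a point of $\cM(\sigma)$. Hence
\begin{equation}
\label{eq.sandwich}
\cF^*_N(I,J;\tau)\;\subseteq\;\cF_N(I,J;\tau)\;\subseteq\;\cE_N(I,J;\tau).
\end{equation}

The next lemma rewrites $G$ in the form in which it will arise. The quadratic equation in its proof is taken from \cite{MP}.

\begin{lem}
\label{lem.z}
Let $c>1$ and $(a_1,a_2,a_3,a_4)=(\gamma,\,1-\delta,\,\delta,\,1-\gamma)$. There are numbers $\theta_i\in(0,a_i)$, with $\theta_1=\theta_2$ and $\theta_3=\theta_4$, such that the weights $z_i:=\theta_i/(a_i-\theta_i)$ satisfy
\begin{equation}
\label{eq.z}
z_1z_2\;=\;z_3z_4\;=\;1/c,\qquad z_1z_3\;>\;1/c,
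\end{equation}
and
\begin{equation}
\label{eq.Gz}
G(\gamma,1-\delta;c)\;=\;c\prod_{i=1}^4(1+z_i)^{a_i}.
\end{equation}
\end{lem}

\begin{proof}
For $x,y>0$, the equation $(x-\theta)(y-\theta)=c\theta^2$ has exactly one positive root,
\[
\theta(x,y)\;=\;\frac{\sqrt{(y-x)^2+4cxy}-x-y}{2(c-1)} .
\]
Comparing the two sides at $0$ and at $\min(x,y)$ shows that this root is less than $\min(x,y)$. Take $\theta_1=\theta_2=\theta(a_1,a_2)$ and $\theta_3=\theta_4=\theta(a_3,a_4)$. The equation says that $z_1z_2=z_3z_4=1/c$. Since $a_1<a_2$ and $a_3<a_4$, we have $z_1>z_2$ and $z_3>z_4$, so both $z_1$ and $z_3$ exceed $c^{-1/2}$.

The fraction in (\ref{eq.g}) equals $2(x-\theta(x,y))/x$, and $a_i/(a_i-\theta_i)=1+z_i$. The four factors $g$ in (\ref{eq.G}) are therefore the numbers $2^{-a_i}(1+z_i)^{a_i}$. As $\sum a_i=2$, this gives (\ref{eq.Gz}).
\end{proof}

In Sections \ref{sec-upper} and \ref{sec-lower}, the patterns $\hat\tau$ and $\tau$ are those of Theorem \ref{thm.gen}, we put $c=L(\hat\tau)$, and $a_i,\theta_i,z_i$ are given by Lemma \ref{lem.z}.

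\section{The Upper Bound}
\label{sec-upper}

The upper bound holds for each finite $N$.

\begin{prop}
\label{prop.upper}
For all $I,J\in[N]$,
\begin{equation}
\label{eq.upper}
|\cE_N(I,J;\tau)|\;\leq\;c^N(1+z_1)^{I}(1+z_2)^{N-J}(1+z_3)^{J}(1+z_4)^{N-I}.
\end{equation}
Consequently, by (\ref{eq.Gz}), $\limsup_{N\to\infty}|\cE_N(I_N,J_N;\tau)|^{1/N}\leq G(\gamma,1-\delta;c)$.
\end{prop}

\begin{proof}
If $\sigma$ avoids $\tau$, then its points outside $\cM(\sigma)$ avoid $\hat\tau$. Indeed, the first point of an occurrence of $\hat\tau$ among them would be its lowest point, and any point preceding it in the order $\prec$ would complete an occurrence of $\tau$. A permutation is determined by its minima and the pattern of its other points. So by (\ref{eq.L}), at most $c^{N-|M|}$ members of $\cS_N(\tau)$ have a given set $M$ of minima.

Let $M\subseteq[N]^2$ be a decreasing set with $d\geq1$ points in $[1,I]\times[1,J]$. Then $M$ has no point in $(I,N]\times(J,N]$. Say it has $p$ points above row $J$ and $q$ points to the right of column $I$, so that $|M|=p+q+d$. Record $M$ by four sets:
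\begin{center}
\begin{tabular}{lll}
$X_1$, & its columns in $[1,I]$, & of size $p+d$;\\
$X_2$, & its rows in $(J,N]$, & of size $p$;\\
$X_3$, & its rows in $[1,J]$, & of size $q+d$;\\
$X_4$, & its columns in $(I,N]$, & of size $q$.
\end{tabular}
\end{center}
These sets determine $M$, and (\ref{eq.z}) gives
\[
c^{-|M|}\;\leq\;(z_1z_2)^p(z_3z_4)^q(z_1z_3)^d\;=\;\prod_{i=1}^4 z_i^{|X_i|}.
\]
Thus $|\cE_N(I,J;\tau)|$ is at most $c^N$ times the sum of the last product over \emph{all} subsets $X_1,\ldots,X_4$ of the four intervals. By the binomial theorem, this is (\ref{eq.upper}).
\end{proof}

\section{The Lower Bound}
\label{sec-lower}

In this section we match the upper bound.

\begin{prop}
\label{prop.lower}
We have $\liminf_{N\to\infty}|\cF^*_N(I_N,J_N;\tau)|^{1/N}\geq G(\gamma,1-\delta;c)$.
\end{prop}

Two lemmas are needed. The first supplies many decreasing sets that pass through $(I,J)$ and stay below the diagonal, and the second completes each of them to many permutations. We state them, deduce the proposition, and then prove them.

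\begin{lem}
\label{lem.paths}
Let $I,J,K$ be positive integers with $I+J\leq K\leq N$, and let $p,q$ be integers with $0\leq p<I$ and $0\leq q<J$. The number of decreasing subsets of $[N]^2$ that have $p+q+1$ points, contain $(I,J)$, and lie in the half-plane $x+y\leq K$ is at least
\[
\frac{1}{(p+1)(q+1)}\binom{I-1}{p}\binom{K-J-1}{p}\binom{J-1}{q}\binom{K-I-1}{q}.
\]
\end{lem}

\begin{lem}
\label{lem.merge}
Let $m$ be a positive integer. Let $\cD$ be a family of $w$-element decreasing subsets of $[N]^2$, each containing $(I,J)$ and lying in the half-plane $x+y\leq N-m$. Then
\[
|\cF^*_N(I,J;\tau)|\;\geq\;|\cD|\;|\cS_m(\hat\tau)|^{\lfloor (N-w)/m\rfloor}.
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop.lower}]
Take $I=I_N$, $J=J_N$ and
\[
m=\lfloor\sqrt N\rfloor,\quad K=N-m,\quad p=\lfloor\theta_1N\rfloor,\quad q=\lfloor\theta_3N\rfloor,\quad w=p+q+1 .
\]
For large $N$, Lemma \ref{lem.paths} applies and provides a family $\cD$ for Lemma \ref{lem.merge}. By Stirling's formula, the $N$th root of the $i$th binomial coefficient in Lemma \ref{lem.paths} tends to
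\[
\frac{a_i^{a_i}}{\theta_i^{\theta_i}(a_i-\theta_i)^{a_i-\theta_i}}\;=\;(1+z_i)^{a_i}z_i^{-\theta_i}\qquad(i=1,2,3,4).
\]
Since $m\to\infty$ and $m/N\to0$, the $N$th root of $|\cS_m(\hat\tau)|^{\lfloor(N-w)/m\rfloor}$ tends to $c^{1-\theta_1-\theta_3}$. The lower limit in the proposition is therefore at least
\[
c^{1-\theta_1-\theta_3}\,(z_1z_2)^{-\theta_1}(z_3z_4)^{-\theta_3}\prod_{i=1}^4(1+z_i)^{a_i},
\]
which equals $G(\gamma,1-\delta;c)$ by (\ref{eq.z}) and (\ref{eq.Gz}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.paths}]
Consider the paths from $(0,K)$ to $(I,J)$ with $p+1$ steps, each of the form $(a,-b)$ for positive integers $a$ and $b$. Choosing the columns and rows of the $p$ intermediate vertices shows that there are $\binom{I-1}{p}\binom{K-J-1}{p}$ of them. Call a path \emph{good} if all its vertices satisfy $x+y\leq K$.

Given any path, let $h_0,\ldots,h_{p+1}$ be the values of $x+y-K$ at its vertices, so that $h_0=0\geq h_{p+1}$. Choose $t$ with $h_t$ maximal, and move the first $t$ steps to the end. Along the new path, $x+y-K$ takes the values $h_j-h_t$ (for $j\geq t$) and $h_{p+1}+h_j-h_t$ (for $j\leq t$). None of these is positive. Every path is thus a cyclic shift of a good path, so the proportion of good paths is at least $1/(p+1)$.

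Exchanging the two coordinates gives at least $\frac{1}{q+1}\binom{J-1}{q}\binom{K-I-1}{q}$ good paths from $(K,0)$ to $(I,J)$ with $q+1$ steps of the form $(-b,a)$. Take one good path of each kind and discard the two starting points. The remaining vertices form a set of the required type, and this set determines both paths.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.merge}]
Build a permutation $\phi$ of length $N-w$ by placing blocks corner to corner, from the upper left to the lower right. Use $\lfloor(N-w)/m\rfloor$ arbitrary members of $\cS_m(\hat\tau)$, followed by a decreasing block for the leftover points, of which there are fewer than $m$. Two points related by $\prec$ lie in the same block. Hence $\phi$ avoids $\hat\tau$, because $\hat\tau_1=1$, and each point of $\phi$ precedes fewer than $m$ others in the order $\prec$.

Given $\Psi\in\cD$, place a copy $\Phi$ of $\phi$ in the rows and columns that $\Psi$ does not use, and let $\sigma=\Psi\cup\Phi\in\cS_N$. For a point $P$ of $\sigma$, let $r(P)$ be the number of points $Q$ of $\sigma$ with $P\prec Q$.

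Let $P=(x,y)\in\Psi$. Of the other $N-1$ points, $x-1$ are to the left of $P$ and $y-1$ are below it, so
\[
r(P)\;\geq\;N+1-x-y\;>\;m .
\]
All the points counted by $r(P)$ belong to $\Phi$, since $\Psi$ is decreasing. A point of $\Phi$ preceding $P$ would precede all of them, which is impossible. No point of $\Psi$ precedes $P$ either. Therefore $\Psi\subseteq\cM(\sigma)$.

This inclusion has two consequences. First, in an occurrence of $\tau$ in $\sigma$, the points after the first are not minima, so they would form an occurrence of $\hat\tau$ in $\Phi$. Hence $\sigma$ avoids $\tau$, and $\sigma\in\cF^*_N(I,J;\tau)$. Second, a point $P\in\Phi$ can precede only points of $\Phi$, so $r(P)<m$. Thus $\Psi=\{P:r(P)>m\}$, and $\sigma$ determines both $\Psi$ and $\phi$. Counting the pairs $(\Psi,\phi)$ proves the lemma.
\end{proof}

\section{Conclusion}
\label{sec-conc}

Theorem \ref{thm.gen} follows from (\ref{eq.sandwich}) and Propositions \ref{prop.upper} and \ref{prop.lower}. Taking $\hat\tau=\mu_{k-1}$ or $\hat\tau=\lambda_{k-1,\ell-1}$, and using (\ref{eq.regev}), we obtain Theorem \ref{thm.LD} for $\mu_k$ and for $\lambda_{k,\ell}$ with $\ell\geq2$.

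The pattern $\lambda_{k,1}$ does not begin with $12$. For it we use the observation, made in \cite{MP}, that the equivalence of \cite{backelin} respects left-to-right minima. Call $B\subseteq[n]^2$ a \emph{Ferrers board} if, along with any cell, it contains every cell of $[n]^2$ weakly above and weakly to the right of it. Backelin, West and Xin \cite{backelin} proved the following.
\begin{quote}
Fix a Ferrers board $B\subseteq[n]^2$ and $t\geq1$. The number of permutations in $\cS_n$ that lie in $B$, and have no occurrence of $\pi$ whose bounding rectangle lies in $B$, is the same for $\pi=12\ldots t$ as for $\pi=t\ldots21$.
\end{quote}

Fix a decreasing set $M\subseteq[N]^2$ and delete its rows and columns. The surviving cells $Q$ such that $P\prec Q$ for some $P\in M$ form a Ferrers board $B$. A permutation $\sigma\supseteq M$ has $\cM(\sigma)=M$ exactly when its other points lie in $B$. In such a $\sigma$, the first point of an occurrence of $1\oslash\pi$ can always be taken in $M$. So $\sigma$ contains $1\oslash\pi$ exactly when a single point of $M$ precedes all the points of some occurrence of $\pi$ in $\sigma\setminus M$. This means that the lower left corner of the bounding rectangle of that occurrence, and hence the whole rectangle, lies in $B$.

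The quoted theorem with $t=k-1$ now shows that $\cS_N(\mu_k)$ and $\cS_N(\lambda_{k,1})$ have equally many members with $\cM(\sigma)=M$. Summing over $M$ gives
\[
|\cF^*_N(I,J;\lambda_{k,1})|=|\cF^*_N(I,J;\mu_k)|
\quad\hbox{and}\quad
|\cE_N(I,J;\lambda_{k,1})|=|\cE_N(I,J;\mu_k)| .
\]
Propositions \ref{prop.upper} and \ref{prop.lower} for $\mu_k$, together with (\ref{eq.sandwich}) for $\lambda_{k,1}$, finish the proof of Theorem \ref{thm.LD}. \hfill$\Box$

\medskip

We end by justifying the claims about (\ref{eq.hyp}) made in Remark \ref{rem.hyp}. They are not needed for the two theorems.

\begin{rem}
\label{rem.sharp}
(a) Call $\hat\tau$ \emph{skew indecomposable} if it cannot be cut into two nonempty parts with every entry of the first part larger than every entry of the second. For such a pattern, the block permutations $\phi$ in the proof of Lemma \ref{lem.merge} avoid $\hat\tau$. When they have length $N$, they satisfy $i+\phi_i>N-m$ for all $i$. Taking $m=\lfloor\sqrt N\rfloor$ shows that (\ref{eq.hyp}) holds. This covers every pattern that begins with 1, including $1324$, and so answers a question left open in \cite[Remark 1.9(b)]{MP}. It also covers $213$.

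(b) Let $\hat\tau=213$, so that $L(\hat\tau)=4$ and $\tau=1324$. For $I+J\leq N$, place three blocks corner to corner from the upper left: a member of $\cS_{I-1}(\tau)$, an increasing permutation of length $N-I-J+2$, and a member of $\cS_{J-1}(\tau)$. The result lies in $\cF_N(I,J;\tau)$, whence
\[
\liminf_{N\to\infty}|\cF_N(I_N,J_N;\tau)|^{1/N}\;\geq\;L(\tau)^{\gamma+\delta}.
\]
As $\gamma=\delta$ increases to $1/2$, the right side tends to $L(1324)$, which exceeds 9 by \cite{AERWZ}. But $G(\gamma,1-\delta;4)$ tends to $G(\frac12,\frac12;4)=9$, so (\ref{eq.gen}) fails near the diagonal. The same argument applies to every skew indecomposable $\hat\tau$ of length at least 3 with $\hat\tau_1\neq1$. Indeed $G(\frac12,\frac12;c)=(1+\sqrt c)^2$, and B\'ona \cite{bona26} has shown that $L(1\oslash\hat\tau)>(1+\sqrt{L(\hat\tau)})^2$ for these patterns.
\end{rem}

\end{document}
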